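# A sharp Wiener-algebra threshold, and global solutions in the largest critical space, for $h_t=\Delta e^{-\Delta h}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Strain proved global well-posedness of $h_t=\Delta e^{-\Delta h}$ on $\mathbb R^d$ when $\Delta h_0$ has Wiener norm below about $0.104$. Ambrose obtained the constant $1/4$ on the torus. We prove global well-posedness whenever $e^{-\Delta h_0}-1$ has Wiener norm less than $1$. This covers all $\Delta h_0$ of norm less than $\log 2$, and some of arbitrarily large norm. The constant $1$ is optimal: smooth data of norm less than $1+\delta$ can blow up in finite time. We also prove global well-posedness for $\Delta h_0$ small in $\dot B^0_{\infty,\infty}$, the largest critical space.

## 1. Introduction

We study the epitaxial growth equation
$$h_t=\Delta e^{-\Delta h},\qquad h(0)=h_0,\qquad x\in\mathbb R^d. \tag{1}$$
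Functions on $\mathbb T^d$ are regarded as periodic functions on $\mathbb R^d$, and $\|\cdot\|_p$ is the $L^p$ norm.

Let $\mathcal A$ be the space of real functions $f(x)=\int e^{ix\cdot\xi}\,d\hat f(\xi)$, where $\hat f$ is a finite complex measure. Put
$$|f|_s=\int|\xi|^s\,d|\hat f|(\xi),\qquad \|f\|_{\mathcal A}=|f|_0 .$$
Then $\|f\|_\infty\le |f|_0$ and $|fg|_0\le|f|_0|g|_0$. The Wiener algebras $A(\mathbb R^d)$ and $A(\mathbb T^d)$ are closed subalgebras of $\mathcal A$.

### Previous results

* Liu and Strain [LS, Theorem 1] proved global existence and uniqueness for $h_0\in L^2(\mathbb R^d)$ with $\|\Delta h_0\|_{\mathcal A}<y_*$, where $0.104<y_*<0.105$. (We state this in the Banach-algebra normalisation, which is what their proof uses.) Their appendix shows numerical blow-up for $h_0=3\sin x$.
* On $\mathbb T^d$, Granero-Belinchón and Magliocca [GM] obtained global solutions under an equivalent size condition. Ambrose [A] improved the condition to $\|\Delta h_0\|_{\mathcal A}<1/4$. On $\mathbb R^d$ his result is local in time.
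* Fanelli, Granero-Belinchón, Magliocca and Pageard [FGMP] recently proved small-data well-posedness in $A(\mathbb T^d)$ for a general class of fourth-order equations. Price and Xu [PX] obtained small strong solutions of a variant of (1) with an evaporation term.
* For large data there are global weak solutions, in which $\Delta h$ is a measure that may have a singular part [LX, GLL].

To my knowledge, $y_*$ on $\mathbb R^d$ and $1/4$ on $\mathbb T^d$ are the best known thresholds. I know of no earlier proof that a smooth solution of (1) becomes singular.

### New results

**Definition.** Let $h_0$ be a real tempered distribution. A *solution on $[0,T]$* is an $h$ such that:

* $h-h_0\in C([0,T];L^\infty)$ and $h(0)=h_0$;
* $\Delta h\in L^\infty(\mathbb R^d\times(s,T))$ for every $s>0$, and $\int_0^Te^{3\|\Delta h(t)\|_\infty}dt<\infty$;
* (1) holds in the sense of distributions for $0<t<T$.

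A *global solution* is a solution on every $[0,T]$.

This class contains the solutions of [LS] and [A]. Lemma 1 below shows that solutions are unique. It also shows that if $h_0\in L^2$, then $h\in C_tL^2$ and $\|h(t)\|_2$ is nonincreasing.

**Theorem A (global existence).** *Let $d\ge1$ and $\Delta h_0\in\mathcal A$, and suppose that*
$$\rho:=\|e^{-\Delta h_0}-1\|_{\mathcal A}<1. \tag{2}$$
*This holds in particular if $\|\Delta h_0\|_{\mathcal A}<\log2=0.693\ldots$. Then (1) has a unique global solution. The function $v=e^{-\Delta h}-1$ satisfies*
$$|v(t)|_0+(1-\rho)\int_0^t|v(s)|_4\,ds\le\rho. \tag{3}$$
*Moreover $\Delta h\in C_b([0,\infty);\mathcal A)$ and $\int_0^\infty|\Delta h|_4\,dt<\infty$. With $\kappa=(1-\rho)/3$,*
$$\int e^{\kappa t^{1/4}|\xi|}\,d|\widehat{\Delta h(t)}|(\xi)\le\log(1/\kappa)\qquad\text{for all }t>0. \tag{4}$$
*If $\Delta h_0$ belongs to $A(\mathbb R^d)$ or to $A(\mathbb T^d)$, so does $\Delta h(t)$.*

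Condition (2) allows arbitrarily large curvature. For example, $e^{-\Delta h_0}=1-\rho e^{-|x|^2}$ is admissible for every $\rho\in(0,1)$, and then $\Delta h_0(0)=\log\frac1{1-\rho}$.

**Theorem B (the threshold is sharp).** *For every $d\ge1$ and $\delta>0$ there is $h_0\in C^\infty(\mathbb T^d)$, depending only on $x_1$, such that*
$$\|e^{-\Delta h_0}-1\|_{\mathcal A}<1+\delta$$
*and the solution blows up at a finite time $T^*$. More precisely, $h$ is smooth for $0\le t<T^*$, and*
$$\Delta h(0,t)\ge\tfrac32\log\frac1{T^*-t}-C,\qquad \lim_{t\uparrow T^*}\Delta h(x,t)=2\log\frac1{|x_1|}+O(1)\quad(x_1\to0). \tag{5}$$
*There is no solution on $[0,T^*]$. For $d=1$ one can also take $h_0\in C_c^\infty(\mathbb R)$.*

The third result leaves the Wiener algebra. Define
$$[g]=\sup_{s>0}s^{1/2}\|\nabla e^{s\Delta}g\|_\infty .$$
This is the $\dot B^0_{\infty,\infty}$ seminorm, and $[g]\lesssim\|g\|_{BMO}\lesssim\|g\|_\infty\le\|g\|_{\mathcal A}$. It is the supremum of the pairings of all translates and dilates $g(x_0+r\,\cdot)$ with the gradient of a fixed Gaussian. It is therefore dominated by every translation- and dilation-invariant seminorm for which this pairing is continuous. In this sense, which goes back to Y. Meyer, it defines the largest critical space for $\Delta h_0$.

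**Theorem C (largest critical space).** *There is $\gamma_d>0$ with the following property. Suppose that $K:=\|e^{\Delta}\Delta h_0\|_\infty<\infty$ and $\gamma:=[\Delta h_0]\le\gamma_d$. Then (1) has a unique global solution. It is smooth for $t>0$ and satisfies*
$$(te^{-\Delta h})^{k/4}|\nabla^k\Delta h|\le C_k\gamma\qquad(k\ge1), \tag{6}$$
$$\|\Delta h(t)\|_\infty\le2K+C\gamma\big(1+\log_+(1/t)\big). \tag{7}$$
*The constants depend only on $d$ and $k$.*

No smallness of $K$ is needed, and $K<\infty$ is automatic if $h_0\in L^2+L^\infty$ or $\Delta h_0\in L^\infty$. For example, Theorem C applies to $h_0=c\sum_{j\ge0}4^{-j}\cos(2^jx_1)$ with $c$ small. For this datum $\Delta h_0$ is not even locally integrable.

**Scope.** The optimal constant is the $1$ in (2). I do not claim that $\log 2$ is optimal for $\|\Delta h_0\|_{\mathcal A}$, and I do not treat $\rho=1$. For $d\ge2$ the blow-up examples are periodic, not decaying. The constant $\gamma_d$ is not explicit, so Theorem C does not replace Theorem A.

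**Methods and credit.** The unknown $e^{-\Delta h}$ already appears in the weak theory [LX, PX]. The use of Wiener norms as Lyapunov functionals follows [CCGS, LS], and exponential Fourier weights go back to [FT]. The compactness argument for Theorem C is in the spirit of [S].

Symmetric touchdown in lubrication-type equations was studied by asymptotics and numerics in [B]. Rupture for a different equation, $h_t+(h^nh_{xxx})_x=0$ with $0<n<1$, was recently proved by modulation methods in [HJ]. The proof of Theorem B instead uses an energy estimate that stays uniform up to touchdown.

## 2. Preliminaries

With $u=-\Delta h$ and $w=e^u$, equation (1) gives
$$u_t=-\Delta^2e^u,\qquad\text{equivalently}\qquad w_t=-w\,\Delta^2w. \tag{8}$$
Conversely, if $u$ solves (8) with $u(0)=-\Delta h_0$, then
$$h(t)=h_0+\int_0^t\Delta w\,ds \tag{9}$$
satisfies $-\Delta h=u$ and solves (1).

Call a solution of (8) *regular on $[0,T]$* if $u$ is smooth on $\mathbb R^d\times[0,T]$ and is bounded together with all its derivatives. We use two standard facts from parabolic theory [E, Lu].

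**(S1) Interior Schauder estimates.** Let $V$ be a smooth solution of $V_t+a\Delta^2V=0$ on $Q=B_1\times[\frac12,1]$. Suppose that $a\ge1/L$ and that a Hölder norm of $a$ on $Q$ is at most $L$. Then $V_t$ and $\nabla^jV$, $j\le4$, have Hölder norms at most $C\sup_Q|V|$ on smaller cylinders with the same top. If $a=1+MV$ with $0\le M\le1$, iteration bounds every derivative of $V$ on $B_{1/2}\times[\frac34,1]$ in terms of $L$ and $\sup_Q|V|$.

**(S2) Local existence and continuation.** If $u_0$ is smooth and bounded with all its derivatives, then (8) has a unique maximal solution on some $[0,T^*)$ that is regular on compact subintervals. If $u$ is bounded and uniformly Hölder continuous near a finite time, the solution continues past that time. (This follows from (S1), since the existence time is controlled by the $C^5$ norm.)

By uniqueness, evenness and periodicity are preserved. If $w_0-1\in C_c^\infty$, linear theory gives $w-1\in C^\infty([0,T^*);H^k)$ for every $k$.

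**Lemma 1.** *Let $h,\tilde h$ be solutions on $[0,T]$ with $h_0-\tilde h_0\in L^2$. Then $z=h-\tilde h$ belongs to $C([0,T];L^2)$, and $\|z(t)\|_2$ is nonincreasing.*

*Proof.* Put $\Lambda(t)=\exp\max(\|\Delta h(t)\|_\infty,\|\Delta\tilde h(t)\|_\infty)$, so that $\Lambda^3\in L^1(0,T)$. By the mean value theorem, $z_t=-\Delta(a\Delta z)$ with $\Lambda^{-1}\le a\le\Lambda$.

For $0<\eta\le1$ let $\phi=\exp(-\eta\sqrt{1+|x|^2})$ and $y=\phi z$. Then $y\in C([0,T];L^2)$. For $s>0$, interior elliptic regularity gives $y\in L^\infty(s,T;H^2)$, and the equation gives $y_t\in L^\infty(s,T;H^{-2})$. Hence
$$\tfrac12\tfrac d{dt}\|y\|_2^2=-\int a\,\Delta(\phi^{-1}y)\,\Delta(\phi y)=-\int a(\Delta y+r_1)(\Delta y+r_2),$$
where $|r_i|\le C\eta(|y|+|\nabla y|)$. Using $\|\nabla y\|_2^2\le\|y\|_2\|\Delta y\|_2$, we get
$$\begin{aligned}\tfrac12\tfrac d{dt}\|y\|_2^2&\le-\tfrac1{2\Lambda}\|\Delta y\|_2^2+C\eta^2\Lambda\big(\|y\|_2^2+\|y\|_2\|\Delta y\|_2\big)\\&\le-\tfrac1{4\Lambda}\|\Delta y\|_2^2+C\eta^2\Lambda^3\|y\|_2^2 .\end{aligned}$$

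Apply Gronwall's inequality and let $\eta\to0$. It follows that $\|z(t)\|_2$ is nonincreasing and that $z\in L^2(s,T;H^2)$ for $s>0$. Then $z_t\in L^2(s,T;H^{-2})$, so $z\in C((0,T];L^2)$. Continuity at $t=0$ follows from weak continuity and $\|z(t)\|_2\le\|z(0)\|_2$. ∎

Taking $\tilde h_0=h_0$ gives uniqueness. Taking $\tilde h=0$ gives the statement about $L^2$ data.

## 3. Proof of Theorem A

Since $|e^g-1|_0\le e^{|g|_0}-1$, the bound $|\Delta h_0|_0<\log2$ implies (2).

In the unknown $v=w-1$, equation (8) is exactly quadratic:
$$v_t+\Delta^2v=-v\,\Delta^2v,\qquad |v_0|_0=\rho. \tag{10}$$

**Linear estimate.** The semigroup $S(t)=e^{-t\Delta^2}$ is strongly continuous on $\mathcal A$, and
$$|S(t)g|_0+\int_0^t|S(s)g|_4\,ds=|g|_0.$$
For $F\in L^1(0,T;\mathcal A)$ let $v_F(t)=S(t)v_0+\int_0^tS(t-s)F(s)\,ds$. Then $v_F\in C([0,T];\mathcal A)$. By Minkowski's inequality and Fubini's theorem,
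$$|v_F(t)|_0+\int_0^t|v_F|_4\le|v_0|_0+\int_0^t|F|_0. \tag{11}$$

**Local existence.** Let $r=(1-\rho)/4$, and choose $T>0$ with $\int_0^T|S(t)v_0|_4\,dt\le r^2$. If $\|F\|_{L^1(0,T;\mathcal A)}\le r$, then
$$\sup_{[0,T]}|v_F|_0\le1-3r,\qquad\int_0^T|v_F|_4\le r+r^2.$$
Since $(1-3r)(r+r^2)\le r$, the map $F\mapsto-v_F\Delta^2v_F$ preserves this ball. Its Lipschitz constant there is at most $(1-3r)+(r+r^2)=(1-r)^2<1$. The fixed point solves (10). The argument also works within $A(\mathbb R^d)$ and within $A(\mathbb T^d)$.

**Global existence.** On any interval of existence, (11) gives
$$|v(t)|_0+\int_0^t(1-|v|_0)|v|_4\le\rho.$$
By continuity $|v(t)|_0\le\rho$ throughout, and (3) follows.

Suppose the maximal time were finite. By (3), $v\Delta^2v$ is integrable in $\mathcal A$ up to that time. So $v$ has a limit in $\mathcal A$ of norm at most $\rho$, and the local construction can be restarted. Hence $v$ is global.

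**Analyticity.** Fix $T,N>0$, and for $0\le t\le T$ set
$$\omega_t(\xi)=\exp\Big(\frac{\kappa t}{T}\big(T^{1/4}\min(|\xi|,N)-1\big)\Big),\qquad n_k(t)=\int|\xi|^k\omega_t\,d|\widehat{v(t)}|.$$
These weights are bounded, and $\omega_t(\xi+\xi')\le e^\kappa\omega_t(\xi)\omega_t(\xi')$. Since $y-1\le y^4$ for $y\ge0$, we have $\partial_t\omega_t\le\kappa|\xi|^4\omega_t$. Therefore
$$\omega_te^{-(t-s)|\xi|^4}+(1-\kappa)\int_s^t|\xi|^4\omega_\tau e^{-(\tau-s)|\xi|^4}d\tau\le\omega_s .$$
The proof of (11) now yields
$$n_0(t)+(1-\kappa)\int_0^tn_4\le\rho+e^\kappa\int_0^tn_0n_4 .$$
Note that $e^\kappa\rho\le(1-3\kappa)/(1-\kappa)<1-\kappa$. By continuity, $n_0\le\rho$ on $[0,T]$. Taking $t=T$ and $N\to\infty$ gives
$$\int e^{\kappa T^{1/4}|\xi|}\,d|\widehat{v(T)}|\le1-\kappa. \tag{12}$$

**Return to $h$.** Put $u=\log(1+v)=\sum_{j\ge1}(-1)^{j-1}v^j/j$. Then $u\in C_b([0,\infty);\mathcal A)$. The norm in (12) is submultiplicative, so summing the series gives the bound (4) for $u$. The inequality $|v^j|_4\le j^4|v|_0^{j-1}|v|_4$ and (3) give $\int_0^\infty|u|_4\,dt<\infty$.

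Finally, $u_t=v_t/(1+v)=-\Delta^2v$, and $|v|_2\le(|v|_0|v|_4)^{1/2}$ is square integrable in time. So (9) defines a global solution with $-\Delta h=u$. It is unique by Lemma 1. ∎

## 4. Proof of Theorem B

It suffices to treat $d=1$, on $X=\mathbb R$ and on one circle $X=\mathbb R/L\mathbb Z$. Indeed, the scaling $h\mapsto\lambda^{-2}h(\lambda x,\lambda^4t)$ adjusts the period without changing the norm in (2), and adding dummy variables changes nothing. On the circle, $|x|$ denotes the distance to $0$.

The data will be smoothings of a profile of the form $w\approx cx^2+J|x|^3$ near $x=0$. The fourth derivative of this profile has a positive point mass, which decreases local integrals of $\log w$ at a fixed rate. We show that $w$ stays uniformly convex near $0$ for a time independent of the smoothing, as long as it remains positive. Convexity prevents such a decrease, so positivity must fail first.

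### Step 1. The data

Choose an even $\theta\in C_c^\infty(\mathbb R)$ with
$$\hat\theta\ge0,\qquad\theta(0)=1,\qquad0\le\theta(x)<1\ \ (x\ne0),\qquad\theta''<0\text{ on }[-1,1].$$
A sufficiently wide dilate of $\varphi*\varphi$ will do, where $\varphi\in C_c^\infty$ is even and nonnegative with $\|\varphi\|_2=1$.

Let $\chi$ be a smooth even cutoff with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\beta\ge0$ be smooth, even, nonzero and supported in $\{1\le|x|\le2\}$. For $0<\varepsilon\le1$ put $q=(x^2+\varepsilon^2)^{1/2}$ and
$$w_0=1-\theta+J\chi q^3+\sigma\beta(x/N).$$

We choose the parameters so that $\int\log w_0=0$. Let $I_0=\int\log(1-\theta)\in(-\infty,0)$. For all small $J>0$,
$$I_0\le\int\log(1-\theta+J\chi q^3)<0\qquad\text{for every }\varepsilon\in(0,1].$$
Given such a $J$, choose $N$ so that $\theta$ and $\chi$ are supported in $(-N,N)$ and $N\int\log(1+J\beta)>|I_0|$. For each $\varepsilon$ there is then $\sigma\in(0,J)$ with $\int\log w_0=0$. Since $\log w_0$ is also even, the function
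$$h_0(x)=-\int_{-\infty}^x(x-s)\log w_0(s)\,ds$$
is smooth and supported in $[-2N,2N]$. It satisfies $e^{-h_0''}=w_0$. In the periodic case we extend $h_0$ and $w_0$ with period $L=5N$.

In both cases $\theta$ has a nonnegative Fourier transform, so its Wiener norm is $\theta(0)=1$. The Wiener norm of $\beta(\cdot/N)$ does not depend on $N$. That of $\chi q^3$ is at most $C\|\chi q^3\|_{H^1}\le C$, by Cauchy–Schwarz. Hence
$$\|w_0-1\|_{\mathcal A}\le1+CJ,$$
with $C$ independent of $J,N,\varepsilon$. Fix $J$ so small that also $CJ<\delta$, and then fix $N$. **From now on, constants do not depend on $\varepsilon$ or $t$.**

We have $(q^3)''=3q+3x^2/q\ge0$ and $(q^3)''''=9\varepsilon^4q^{-5}$. Consequently there is $b>0$ such that
$$2b\le w_0''\le C\ \text{ on }[-1,1],\qquad w_0\ge2b\ \text{ for }|x|\ge1,\qquad\|w_0-1\|_{H^2}\le C,$$
and
$$w_0''''=j_\varepsilon+\psi,\qquad j_\varepsilon=9J\chi\varepsilon^4q^{-5}\ge0,\qquad\|\psi\|_{H^2}\le C.$$
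Also $w_0\le Cq^2$ on $[-2,2]$, and $q\le\sqrt2\,\varepsilon$ on $[-\varepsilon,\varepsilon]$. Thus
$$\int w_0j_\varepsilon^2\le C\varepsilon,\qquad\int_{-\varepsilon}^{\varepsilon}j_\varepsilon\ge J. \tag{13}$$

### Step 2. Bootstrap assumptions

Let $w>0$ be the even maximal solution on $[0,T^*)$ given by (S2). Write
$$f=w_t=-ww_{xxxx},\qquad p=w_{xx}-w_0'',\qquad m(t)=w(0,t)^{1/2},$$
$$D=\int\frac{f^2}w,\qquad G=\|f_{xx}\|_2,\qquad E=\int w(w_{xxxx}-\psi)^2.$$
Consider the conditions
$$E\le1,\qquad\|w-w_0\|_{H^2}+\|w-w_0\|_\infty\le b,\qquad\|p\|_{L^\infty(-1,1)}\le b. \tag{14}$$
For small $\varepsilon$ they hold strictly at $t=0$, by (13).

Whenever (14) holds, we have $b\le w_{xx}\le C$ on $[-1,1]$ and $b\le w\le C$ elsewhere. Since $w_x(0,t)=0$,
$$C^{-1}\mu^2\le w\le C\mu^2,\qquad\mu(x):=m+\min(|x|,1)\le C. \tag{15}$$
Moreover $D\le2E+2\int w\psi^2\le C$, and so $\|f\|_2\le C$.

### Step 3. An estimate independent of the minimum of $w$

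**Lemma 2.** *At any time at which (14) holds,*
$$|f(0)|\le Cm(2+G)^{1/2},\qquad\int\frac{|f|^3}{w^2}\le C(2+G)^{3/2}.$$

*Proof.* Put $r=1/(2+G)\le1/2$. The function $\mu$ is 1-Lipschitz, so (15) and $D\le C$ give $\|f\|_{L^2(x-r,x+r)}\le C(\mu(x)+r)$. The rescaled Sobolev inequality then gives
$$|f(x)|\le C\big(r^{-1/2}\|f\|_{L^2(x-r,x+r)}+r^{3/2}G\big)\le Cr^{-1/2}(\mu(x)+r). \tag{16}$$
Since $f_x(0)=0$, Taylor's formula gives
$$|f(x)-f(0)|\le G|x|^{3/2}\le r^{-1}|x|^{3/2}. \tag{17}$$

The first assertion says that $|f(0)|\le Cmr^{-1/2}$. If $m\ge r$, it follows from (16).

Suppose $m<r$, and let $\phi(x)=\chi(2x)$. By the equation,
$$\Big|\int\phi\,\frac fw\Big|=\Big|\int\phi''w_{xx}\Big|\le C.$$
By Cauchy–Schwarz, (15) and (17),
$$\int_{r<|x|<1}\frac{|f|}w\le CD^{1/2}r^{-1/2},\qquad\int_{|x|<r}\frac{|f-f(0)|}w\le Cr^{-1/2}.$$
Since $\phi=1$ on $[-r,r]$, these three bounds give $|f(0)|\int_{-r}^rw^{-1}\le Cr^{-1/2}$. But $\int_{-r}^rw^{-1}\ge\int_{-m}^mw^{-1}\ge c/m$. This proves the first assertion.

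Combining it with (17), we obtain
$$\int_{|x|<r}\frac{|f|^3}{w^2}\le C\int_{|x|<r}\frac{m^3r^{-3/2}+r^{-3}|x|^{9/2}}{(m+|x|)^4}\,dx\le Cr^{-3/2}.$$
For $|x|\ge r$ we have $\mu\ge r$, so (16) gives $|f|/w\le Cr^{-3/2}$. This region therefore contributes at most $Cr^{-3/2}D$. ∎

### Step 4. Closing the bootstrap

Differentiating the equation in time gives $f_t=f^2/w-wf_{xxxx}$. Hence
$$D'=\int \frac{f^3}{w^2}-2G^2.$$
Since $E=D+2\int f\psi+\int w\psi^2$, it follows that
$$E'+2G^2=\int\frac{f^3}{w^2}+2\int\psi\frac{f^2}w-2\int(w\psi)_{xx}f_{xx}+\int f\psi^2 .$$
Under (14), the last three terms are at most $C(1+G)$. Lemma 2 and Young's inequality therefore give $E'+G^2\le C$. If (14) holds on $[0,t]$, then by (13)
$$E(t)+\int_0^tG^2\le C(\varepsilon+t). \tag{18}$$
Consequently
$$\|w(t)-w_0\|_{H^2}\le C\int_0^t(1+G)\le C(\varepsilon+t). \tag{19}$$

It remains to bound $p$ pointwise. By (15), $\int_{-1}^1x^2p_{xx}^2\le C(D(t)+D(0))\le C$. Interpolation on $\frac12\le|x|\le1$ then gives $|p_x(\pm1)|\le C$. The identity
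$$\int_{-1}^1p_x^2=p_x(1)^2+p_x(-1)^2-2\int_{-1}^1xp_xp_{xx}$$
and Cauchy–Schwarz give $\|p_x\|_{L^2(-1,1)}\le C$. Hence
$$\|p\|_{L^\infty(-1,1)}^2\le C\|p\|_{L^2(-1,1)}\|p\|_{H^1(-1,1)}\le C(\varepsilon+t). \tag{20}$$

When $\varepsilon+t$ is small, (18)–(20) strictly improve (14). So there is $t_0>0$, independent of $\varepsilon$, such that for $\varepsilon\le t_0$ the estimates (14)–(20) hold for all $t<\min(t_0,T^*)$.

### Step 5. The lifespan is finite

Let $2\varepsilon\le\ell\le1$ and $\phi_\ell(x)=\chi(2x/\ell)$, and let $t<\min(t_0,T^*)$. In this step constants are also independent of $\ell$. By (8), (13) and (19),
$$\frac d{dt}\int\phi_\ell\log w=-\int\phi_\ell j_\varepsilon-\int\phi_\ell\psi-\int\phi_\ell''p\le-J+C\ell+C\ell^{-3/2}(\varepsilon+t). \tag{21}$$

For a lower bound, put $\bar w=w-w(0,t)$ and $\bar w_0=w_0-w_0(0)$. On $[-1,1]$ both are at least $bx^2/2$, and Taylor's formula gives $|\bar w-\bar w_0|\le\|p\|_2|x|^{3/2}$. Thus
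$$|\log\bar w-\log\bar w_0|\le C(\varepsilon+t)|x|^{-1/2}.$$
Also $w\ge\bar w$ and $w_0\le\bar w_0(1+C\varepsilon^2/x^2)$ there. Since $\int_{\mathbb R}\log(1+C\varepsilon^2/x^2)\,dx\le C'\varepsilon$, we get
$$\int\phi_\ell\,(\log w-\log w_0)\ge-C\ell^{1/2}(\varepsilon+t)-C\varepsilon.$$
Comparing this with the time integral of (21) gives
$$Jt\le C_1\varepsilon+C_1t\big(\ell^{1/2}+\ell^{-3/2}(\varepsilon+t)\big).$$

Fix $\ell$ with $C_1\ell^{1/2}\le J/4$. Then decrease $t_0$ so that $t_0\le\ell/2$ and $2C_1\ell^{-3/2}t_0\le J/4$. For $\varepsilon\le t_0$ we conclude that
$$t\le2C_1\varepsilon/J\qquad\text{for every }t<\min(t_0,T^*).$$
Fix $\varepsilon\le t_0$ with $2C_1\varepsilon/J<t_0$. Then $T^*<t_0$.

### Step 6. The singularity

By (18), $w_t\in L^2(0,T^*;H^2)$, so $w-1\in C^{1/2}([0,T^*];H^2)$. If $m(T^*)>0$, then by (15) $\log w$ would be bounded and uniformly Hölder continuous up to $T^*$. This contradicts (S2), so $m(T^*)=0$.

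Now (15) shows that $w(x,T^*)$ is comparable to $x^2$ near $0$. This is the second assertion of (5).

By Lemma 2, $|m'|=|f(0)|/(2m)\le C(2+G)^{1/2}$, which belongs to $L^4(0,T^*)$. So $m(t)\le C(T^*-t)^{3/4}$. Since $h_{xx}(0,t)=-2\log m(t)$, this is the first assertion of (5).

By Lemma 1, a solution on $[0,T^*]$ would agree with (9) for $t<T^*$. By (5), it would then have $\int_0^{T^*}e^{3\|\Delta h\|_\infty}dt=\infty$. So no such solution exists. ∎

## 5. Proof of Theorem C

The diffusivity $e^u$ need not be close to a constant, so we measure distances in the local diffusion length
$$R(x,t)=\big(te^{u(x,t)}\big)^{1/4}.$$
For a regular solution of (8) on $[0,T]$, define
$$\mathcal M(T)=\sup_{\mathbb R^d\times(0,T]}\big(R|\nabla u|+t|u_t|\big).$$
This quantity is continuous in $T$ and tends to $0$ as $T\to0$.

### Step 1. Normalisation

Suppose $\mathcal M(T)\le M$ with $0<M\le\frac12$. Given $(x_0,t_0)$ with $0<t_0\le T$, put $R_0=R(x_0,t_0)$ and
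$$\tilde u(x,t)=u(x_0+R_0x,t_0t)-u(x_0,t_0).$$
Then $\tilde u$ solves (8) on $[0,1]$, with $\tilde u(0,1)=0$ and $[\tilde u(\cdot,0)]=[u_0]$. It also satisfies
$$(te^{\tilde u})^{1/4}|\nabla\tilde u|+t|\tilde u_t|\le M. \tag{22}$$

At $t=1$ this gives $|\nabla e^{\tilde u/4}|\le M/4$. Hence $|\tilde u(x,1)|\le2M|x|$ for $|x|\le2/M$. Put $U=\tilde u/M$ and $V=(e^{\tilde u}-1)/M$. Integrating the bound on $\tilde u_t$, we find for $|x|\le2/M$ and $0<t\le1$ that
$$|U|\le2|x|+|\log t|,\qquad|V|\le e^4t^{-1/2}\big(2|x|+|\log t|\big). \tag{23}$$

The equation takes the two forms
$$U_t=-\Delta^2V,\qquad V_t+(1+MV)\Delta^2V=0. \tag{24}$$
By (22) and (23), the coefficient $1+MV=e^{\tilde u}$ is bounded above and below, and Lipschitz, on $B_1\times[\frac12,1]$, with absolute constants. By (S1), every derivative of $V$ is bounded on $B_{1/2}\times[\frac34,1]$ by a constant depending only on $d$ and its order. The same then holds for $U=M^{-1}\log(1+MV)$. In the original variables,
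$$R^k|\nabla^ku|\le C_kM\qquad(k\ge1). \tag{25}$$

Fix an even $\zeta\in C_c^\infty(B_1)$ with $\int\zeta=1$, and put $\zeta_R=R^{-d}\zeta(\cdot/R)$. Test the first equation in (24) against $\zeta$ and use (23). This gives $|\int U(x,0)\zeta(x)\,dx|\le C$, that is,
$$|u(x_0,t_0)-(\zeta_{R_0}*u_0)(x_0)|\le CM. \tag{26}$$

### Step 2. The a priori estimate

**Lemma 3.** *There are $\delta_0\in(0,\frac12]$ and $C_0$, depending only on $d$, such that every regular solution with $\mathcal M(T)\le\delta_0$ satisfies $\mathcal M(T)\le C_0[u_0]$.*

*Proof.* Suppose not. Then there are regular solutions $u_n$ on $[0,T_n]$ whose values $M_n=\mathcal M(T_n)$ satisfy $0<M_n\to0$ and $[u_n(\cdot,0)]/M_n\to0$. Normalise each one, with $M=M_n$, at a point where $R|\nabla u_n|+t|\partial_tu_n|\ge M_n/2$. The resulting functions $U_n,V_n$ satisfy
$$[U_n(\cdot,0)]\to0,\qquad|\nabla U_n(0,1)|+|\partial_tU_n(0,1)|\ge\tfrac12 .$$

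By Step 1, a subsequence of $U_n$ converges to some $U$, locally uniformly on $\mathbb R^d\times(0,1]$ and in $C^1$ on $B_{1/2}\times[\frac34,1]$. In particular $U$ is not constant. By (22), $\|\nabla U(t)\|_\infty\le t^{-1/4}$.

Since $M_n\to0$, we also have $V_n\to U$ pointwise. By (23) and dominated convergence, $V_n\to U$ in $L^1(B\times(0,1))$ for every ball $B$. Thus $U_t+\Delta^2U=0$.

To identify the initial value, use the identity $g=e^\Delta g-\int_0^1\Delta e^{s\Delta}g\,ds$. For $\varphi\in C_c^\infty$ it gives
$$\Big|\int g\,\partial_i\varphi\Big|\le[g]\big(\|\varphi\|_1+2\|\Delta\varphi\|_1\big).$$
So $\int U_n(x,0)\,\partial_i\varphi\,dx\to0$. Testing (24) against $\partial_i\varphi$ and passing to the limit, we find that $Z=\partial_iU$ satisfies
$$\int Z(t)\varphi=-\int_0^t\!\!\int Z\,\Delta^2\varphi .$$
Since $\|Z(t)\|_\infty\le t^{-1/4}$, this extends to Schwartz functions $\varphi$. It follows that $s\mapsto\int Z(s)\,e^{-(t-s)\Delta^2}\varphi$ is constant and tends to $0$ as $s\to0$. Hence $Z=0$.

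So $\nabla U=0$, and then $U_t=-\Delta^2U=0$. This contradicts the fact that $U$ is not constant. ∎

Take $\gamma_d<\delta_0/C_0$. Let $u_0$ be smooth and bounded with all its derivatives, with $[u_0]\le\gamma_d$. By Lemma 3 and continuity, $\mathcal M(T)\le C_0[u_0]$ for all $T<T^*$.

If $T^*$ were finite, the bound on $t|u_t|$ would make $u$ bounded on $\mathbb R^d\times[T^*/2,T^*)$. The bound on $\mathcal M$ would then make $u$ uniformly Lipschitz there, contradicting (S2). So $T^*=\infty$, and (25) and (26) hold for all times with $M=C_0[u_0]$.

### Step 3. Rough data

Let $u_0=-\Delta h_0$ be as in Theorem C. Writing $\Delta e^{s\Delta}u_0=\operatorname{div}e^{s\Delta/2}\nabla e^{s\Delta/2}u_0$ gives $\|\Delta e^{s\Delta}u_0\|_\infty\le C\gamma/s$. Therefore
$$\|e^{s\Delta}u_0\|_\infty\le K+C\gamma\log_+(1/s). \tag{27}$$
So for $\tau>0$ the function $u_0^\tau=e^{\tau\Delta}u_0$ is bounded with all its derivatives, and $[u_0^\tau]\le\gamma$. Let $u^\tau$ be the corresponding global regular solution from Step 2.

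For any $R>0$,
$$\|\zeta_R*(u_0^\tau-e^{R^2\Delta}u_0^\tau)\|_\infty\le\|\nabla\zeta_R\|_1\int_0^{R^2}\gamma s^{-1/2}\,ds\le C\gamma .$$
Combine this with (26) and (27), taking $R=(te^{u^\tau(x,t)})^{1/4}$. We get
$$|u^\tau(x,t)|\le K+C\gamma\big(1+\log_+(1/R)\big)\le K+C\gamma\big(1+\log_+(1/t)+|u^\tau(x,t)|\big).$$
After decreasing $\gamma_d$, the last term can be absorbed. This proves the bound (7) for $u^\tau$, uniformly in $\tau$.

Decrease $\gamma_d$ once more so that (7) implies $e^{\|u^\tau(t)\|_\infty}\le C_Kt^{-1/4}$ for $t\le1$. Then by (25),
$$|\Delta e^{u^\tau}|\le Ce^{u^\tau/2}t^{-1/2}\le C_Kt^{-5/8}\qquad(0<t\le1). \tag{28}$$

By (7), (25) and the equation, a sequence $u^{\tau_n}$ with $\tau_n\to0$ converges in $C^\infty_{\rm loc}(\mathbb R^d\times(0,\infty))$. The limit $u$ satisfies the same bounds. Estimate (28) allows us to pass to the limit, in the sense of distributions, in
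$$u^\tau(t)=u_0^\tau-\Delta\int_0^t\Delta e^{u^\tau}\,ds.$$
Hence $h(t)=h_0+\int_0^t\Delta e^u\,ds$ satisfies $-\Delta h=u$ and solves (1).

By (28), $h-h_0\in C([0,\infty);L^\infty)$. Also $e^{3\|u(t)\|_\infty}\le C_Kt^{-3/4}$ is integrable near $t=0$. So $h$ is a global solution satisfying (6) and (7). It is smooth for $t>0$ because $\Delta h$ and $h_t$ are, and it is unique by Lemma 1. ∎

## References

[A] D. M. Ambrose, *The radius of analyticity for solutions to a problem in epitaxial growth on the torus*, Bull. London Math. Soc. 51 (2019); arXiv:1807.01740.

[B] A. L. Bertozzi, *Symmetric singularity formation in lubrication-type equations for interface motion*, SIAM J. Appl. Math. 56 (1996), 681–714.

[CCGS] P. Constantin, D. Córdoba, F. Gancedo, R. M. Strain, *On the global existence for the Muskat problem*, J. Eur. Math. Soc. 15 (2013).

[E] S. D. Eidelman, *Parabolic Systems*, North-Holland, 1969.

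[FGMP] F. Fanelli, R. Granero-Belinchón, M. Magliocca, M. Pageard, *Remarks on some quasi-linear fourth order parabolic equations arising in mathematical physics*, arXiv:2607.27451.

[FT] C. Foias, R. Temam, *Gevrey class regularity for the solutions of the Navier–Stokes equations*, J. Funct. Anal. 87 (1989).

[GLL] Y. Gao, J.-G. Liu, X. Y. Lu, *Gradient flow approach to an exponential thin film equation: global existence and latent singularity*, ESAIM Control Optim. Calc. Var. 25 (2019), 49.

[GM] R. Granero-Belinchón, M. Magliocca, *Global existence and decay to equilibrium for some crystal surface models*, Discrete Contin. Dyn. Syst. 39 (2019), 2101–2131.

[HJ] B. Hilder, J. Jansen, *Finite-time rupture for the thin-film equation for $0<n<1$*, arXiv:2612.11577.

[LS] J.-G. Liu, R. M. Strain, *Global stability for solutions to the exponential PDE describing epitaxial growth*, Interfaces Free Bound. 21 (2019), 61–86; arXiv:1805.02246.

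[LX] J.-G. Liu, X. Xu, *Existence theorems for a multidimensional crystal surface model*, SIAM J. Math. Anal. 48 (2016), 3667–3687.

[Lu] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

[PX] B. C. Price, X. Xu, *Strong solutions to a fourth order exponential PDE describing epitaxial growth*, arXiv:2106.14939.

[S] L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997).
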